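\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
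\DeclareMathOperator{\vol}{vol}

\title{Matching local $L$-packets over non-isomorphic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 22E35, 11S37}
\keywords{Langlands, Harish-Chandra characters, orbital integrals}

\begin{document}

\begin{abstract}
We show that the characters arising in the explicit local Langlands correspondence do not determine the local field, even when all depths are taken together.

Let $K$ and $K'$ be $p$-adic fields with the same residue field and ramification index, where $p$ is large and is a square in both or in neither. To every connected reductive group over $K$ we attach a group over $K'$, and we give bijections between their regular semisimple classes and between their regular supercuspidal representations that preserve $L$-packets and all character values. For $\GL_2$, $\GL_3$ and their adjoint groups, the entire character tables agree.
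\end{abstract}
\maketitle

\section{Introduction}

Explicit constructions now account for a large part of the local Langlands correspondence. DeBacker and Reeder \cite{DR} built $L$-packets from tame regular parameters of unramified groups, Roe \cite{Roe} treated ramified unitary groups, and Kaletha \cite{Kal} reached all tame groups and all depths. For large $p$ the characters of these representations are known \cite{FKS}, and their parameters have been compared with those of Fargues and Scholze \cite{CF}. Each construction takes a local field as input. In this paper we ask how much of that field the characters remember, and we find that they see only its residue field, its ramification index and at most one sign.

\subsection*{The bounded depth case}

Deligne \cite{Del} and Kazhdan \cite{Kaz} compare two local fields whose rings of integers agree modulo a power of the maximal ideal. The range of depths covered is limited by that power, and two $p$-adic fields that agree modulo every power are isomorphic. Motivic transfer principles \cite{CGH} move definable statements between fields with the same residue field, but do not supply a bijection of conjugacy classes.

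Some comparisons do cover all depths. Karemaker \cite{Kar} showed that the Morita class of the Hecke algebra of $\GL_2$ does not depend on the field. Joshi \cite{Jos} matched principal series and tame supercuspidal representations of $\GL_n$ over fields with isomorphic absolute Galois groups. Neither result compares character values. These carry much more information: they recover the multiplicative group of the field, and they involve Kloosterman sums and point counts on curves.

\subsection*{Removing the bound on depth}

Fix a root datum and a positive integer $e$, and suppose that $p$ is large in terms of both. Call two finite extensions $K$ and $K'$ of $\QQ_p$ \emph{twins} if they have the same residue field, both have ramification index $e$, and $p$ is a square in both or in neither. To any connected reductive group $G$ over $K$ with the given root datum we attach a group $G'$ over $K'$, which is split or unitary if $G$ is. We construct a bijection $\iota$ between the regular semisimple classes of $G(K)$ and $G'(K')$, and prove the following.
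\begin{enumerate}
\item The Fourier transforms of regular orbital integrals on the two Lie algebras agree (Theorem \ref{thm:lie}).
\item There is a bijection $\pi\mapsto\pi'$ of regular supercuspidal representations, preserving $L$-packets, with
\[
\Theta_{\pi'}(\iota\gamma)=\Theta_\pi(\gamma)
\]
for every regular semisimple $\gamma$ (Theorem \ref{thm:sc} and Corollary \ref{cor:packets}). This includes the representations of \cite{DR} and \cite{Roe}.
\item For $\GL_n$ and $\PGL_n$ with $n\le3$, the bijection extends to all irreducible representations (Theorem \ref{thm:gl}). Conversely, the character table of $\GL_n(K)$ determines the residue field and $e$ (Proposition \ref{prop:converse}).
\end{enumerate}
For example, take $e$ odd and $p\equiv1\pmod e$. The fields $\QQ_p(\sqrt[e]{up})$, for $u\in\ZZ_p^\times$, fall into $e$ isomorphism classes, and all are twins. Their absolute Galois groups are pairwise non-isomorphic \cite{JR}, as are the abstract groups $\PGL_3(K)$ \cite{BT}. Yet these $e$ groups have a single character table.

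No bijection between such fields respects both addition and multiplication. Ours respects addition, at the price of multiplying each depth by its own constant, so the main task is to show that harmonic analysis treats different depths independently. For Shalika germs, Tsai \cite{Tsa} proved a homogeneity statement of this kind, using the descent arguments of Waldspurger \cite{Wal}, DeBacker \cite{DB1} and Kim--Murnaghan \cite{KM}. We adapt that descent to test functions carrying an oscillating factor. The Gauss sums that appear are of the kind computed by Adler and Spice \cite{AS,Spi}. Our use of a group over a Laurent polynomial ring follows Pappas--Zhu \cite{PZ} and Gille--Pianzola \cite{GP}.

The first sections set up the structures that the two fields share. Section \ref{sec:fields} defines $\iota$ on tori, and Section \ref{sec:graded} realizes $G$ and $G'$ as specializations of one graded group. The comparison itself begins in Section \ref{sec:packets}, where we introduce wave packets and a recursion for them whose coefficients are the same over $K$ and $K'$. Section \ref{sec:orbital} applies it to orbital integrals, and Section \ref{sec:characters} passes to representations.

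We expect the full character tables of $G(K)$ and $G'(K')$ to agree for every $G$, but we do not prove this. Supercuspidal representations that are not regular, and most discrete series that are not supercuspidal, are not treated. We make no attempt to optimize the bound on $p$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Twin fields}\label{sec:fields}

In this section we construct isomorphisms between tori over twin fields.

Let $K$ and $K'$ be twins. Write $k$ for their residue field, $q$ for its order and $W$ for its ring of Witt vectors. Since $p>e$, there are uniformizers with $\varpi^e=up$ and $\varpi'^e=u'p$, where $u,u'\in W^\times$. We choose them so that $v=u/u'$ is a square. For odd $e$ this is arranged by multiplying $\varpi$ by a unit; for even $e$ it is automatic, since $p$ is then a square in $K$ exactly when $u$ is. Uniformizers have valuation $1$.

Fix a character $\psi_0$ of $W[1/p]$ that is trivial on $pW$ and induces a nontrivial character $\bar\psi$ of $k$. Let $\psi$ be the composite of $\psi_0$ with $e^{-1}\operatorname{Tr}_{K/W[1/p]}$, and define $\psi'$ on $K'$ in the same way. Both are trivial on the maximal ideal and induce $\bar\psi$.

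\subsection*{A common ring}

Let $R=W[t^{\pm1}]$, graded with $t$ in degree $1$. We map $R$ to $K$ by $t\mapsto\varpi$ and to $K'$ by $t\mapsto\varpi'$, and often use one letter for an element and its images.

Let $\ell$ be the rank of our root datum and $\nu$ the least common multiple of the orders of the finite subgroups of $\GL_\ell(\ZZ)$. Let $\tilde W/W$ be unramified of degree $\nu\varphi(\nu)$, and set
\[
\tilde R=\tilde W[t^{\pm1/\nu}],\qquad \tilde K=K\otimes_R\tilde R,\qquad \tilde K'=K'\otimes_R\tilde R.
\]
These are Galois over $R$, $K$ and $K'$ with the same group $\Gamma$. As $p$ is large, $p\nmid|\Gamma|$, $\nu e<p-1$, and every torus of rank at most $\ell$ over $K$ splits over $\tilde K$. By an \emph{$R$-torus} we mean a torus over $R$ that splits over $\tilde R$.

Let $\cM\subset\tilde R^\times$ be generated by $t^{1/\nu}$ and the Teichm\"uller units, and let $\tilde\fp$ be the maximal ideal of $\tilde K$. Then
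\begin{equation}\label{eq:units}
\tilde R^\times=\cM\times(1+p\tilde W),\qquad \tilde K^\times=\cM\times(1+\tilde\fp),\qquad 1+\tilde\fp=\exp\tilde\fp.
\end{equation}

\subsection*{Scalings}

\begin{definition}
A \emph{scaling} is a family $(c_r)_{r\in\ZZ_{(p)}}$ of squares in $W^\times$ with $c_{r+e}=vc_r$. Its \emph{dual} is the scaling $c_r^\vee=c_{-r}^{-1}$.
\end{definition}

For instance, $c_r=v^{\lfloor r/e\rfloor}$ is a scaling. Fix one. If $w\in W$ and $a+b\in\ZZ$, then
\begin{equation}\label{eq:pairing}
\psi'\bigl(c_a^\vee c_b\,w\varpi'^{\,a+b}\bigr)=\psi\bigl(w\varpi^{a+b}\bigr).
\end{equation}
Indeed, both sides are $1$ unless $a+b=je$ with $j\in\ZZ$, and then $c_a^\vee c_b=v^j$.

\begin{construction}
There is a unique $\tilde W$-linear map $\iota\colon\tilde K\to\tilde K'$ with $\iota(\varpi^r)=c_r\varpi'^r$ for all $r\in\frac1\nu\ZZ$. It is a $\Gamma$-equivariant isometry. Let $\iota\colon\tilde K^\times\to\tilde K'^\times$ be the identity on $\cM$ and $\exp\circ\,\iota\circ\log$ on $1+\tilde\fp$. For an $R$-torus $\bT$, tensoring with $X_*(\bT)$ and taking $\Gamma$-invariants gives isomorphisms
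\[
\iota\colon\ft(K)\to\ft(K'),\qquad\iota\colon\bT(K)\to\bT(K').
\]
We write $\iota^\vee$ for the maps built from $c^\vee$.
\end{construction}

The relation $c_{r+e}=vc_r$ is exactly what makes $\iota$ compatible with multiplication by $p$. These maps commute with homomorphisms of $R$-tori. For any character $\alpha$ of $\bT$ over $\tilde R$, they preserve the valuations of $d\alpha(Y)$, $\alpha(\gamma)$ and $\alpha(\gamma)-1$. On the graded piece $\ft_r=(X_*(\bT)\otimes\tilde Wt^r)^\Gamma$, the map $\iota$ is multiplication by $c_r$. Finally,
\[
\bT(K)=\bT_{\cM}\times\exp\ft_{>0},\qquad \bT_{\cM}=(X_*(\bT)\otimes\cM)^\Gamma,
\]
where $\ft_{>0}\subset\ft(K)$ is the lattice of elements of positive valuation, and $\iota$ is the identity on $\bT_\cM$.

\section{Graded groups}\label{sec:graded}

In this section we describe groups over $R$ and the gradings on them, which will take the place of points in the building.

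\begin{definition}
A \emph{grading} of a finite free $R$-module $\bV$ is a decomposition into $W$-submodules $\bV_r$, for $r\in\ZZ_{(p)}$, with $t\bV_r=\bV_{r+1}$. It is \emph{admissible} for a closed reductive subgroup scheme $\bG\subset\GL(\bV)$ if the ideal of $\bG$ is homogeneous. We call $\bG$ a \emph{graded group} if it has an admissible grading and the trace form $B$ is perfect on its Lie algebra $\fg$.
\end{definition}

Write $n$ for the rank of $\bV$. It will be bounded in terms of the root datum, so $p$ is large compared with $n$.

If $m$ is a common denominator of the degrees, a grading is an action of $\mathbb G_m$ covering the action $t\mapsto z^mt$ on $R$. Homogeneous subgroups of $\bG$ thus correspond to $\mu_m$-stable subgroups of its fibre at $t=1$. A homogeneous maximal torus becomes constant after adjoining $t^{1/m}$, so by the choice of $\nu$ it is an $R$-torus. The grading induced on its Lie algebra is the one in Section \ref{sec:fields}, because the eigenvalues of a homogeneous operator are homogeneous. A reductive subgroup containing a homogeneous maximal torus and defined by a set of its roots is again a graded group.

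\begin{proposition}
Every connected reductive group $G$ over $K$ with the given root datum is the specialization of a graded group $\bG$.
\end{proposition}

\begin{proof}
Choose a maximal torus $T$. The pair $(G,T)$ is the twist of a split pair $(\bG_0,\bT_0)$ over $W$ by a cocycle of $\Gamma$ in $\Aut(\bG_0,\bT_0)(\tilde K)$. Let $\mathcal N$ be generated by $X_*(\bT_{0,\mathrm{ad}})\otimes\cM$, the Tits lifts of the simple reflections and the pinned automorphisms. The full automorphism group is the semidirect product of a pro-$p$ group with $\mathcal N$. Since $p\nmid|\Gamma|$, we may assume that the cocycle has values in $\mathcal N\subset\Aut(\bG_0)(\tilde R)$, and it then defines $\bG$ over $R$.

Fix a faithful representation $V_0$ of the split group over $\ZZ$, and embed $\bG$ in $\GL(\bV)$, where $\bV$ is $V_0\otimes\tilde R$ viewed as an $R$-module. Up to isomorphism only finitely many trace forms arise over $\tilde R$. Each comes from a nondegenerate form over $\QQ$, so is perfect for large $p$.

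Any $y\in X_*(\bT_0)\otimes\ZZ_{(p)}$ grades $\bV$, by placing $t^s$ times the $\chi$-weight space in degree $s+\langle\chi,y\rangle$. The cocycle makes $\Gamma$ act affinely on $X_*(\bT_{0,\mathrm{ad}})\otimes\ZZ_{(p)}$, and the barycenter of an orbit is fixed. If $y$ maps to a fixed point, the twisted Galois action preserves degrees, so the grading is admissible.
\end{proof}

We call $G'=\bG_{K'}$ the \emph{twin} of $G$.

\subsection*{Conjugacy of tori}

\begin{proposition}\label{prop:conj}
Let $\bT_1$ and $\bT_2$ be maximal $R$-tori in a reductive group $\bG$ over $R$, and let $j$ be a $K$-isomorphism between them induced by an element of $\bG(\bar K)$. Then $j$ is defined over $R$ and is induced by an element of $\bG(\tilde R)$. If it is induced by an element of $\bG(K)$, then it is induced by an element of $\bG(R)$. The same holds for $K'$.
\end{proposition}

\begin{proof}
The quotient by $\bT_1$ of the transporter from $\bT_1$ to $\bT_2$ is finite \'etale over $R$. It embeds in the scheme of isomorphisms $\bT_1\to\bT_2$, so it is constant over $\tilde R$. Its $K$-points and its $R$-points are therefore both the $\Gamma$-fixed points, and $j$ is defined over $R$. The elements inducing $j$ form a $\bT_1$-torsor, which is trivial over the factorial ring $\tilde R$. By \eqref{eq:units}, the map
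\[
H^1(\Gamma,\bT_1(\tilde R))\to H^1(\Gamma,\bT_1(\tilde K))
\]
is bijective, as both sides equal $H^1(\Gamma,X_*(\bT_1)\otimes\cM)$. So the torsor has an $R$-point if it has a $K$-point.
\end{proof}

\subsection*{Filtrations}

Fix a graded group $\bG$ and an admissible grading. A bar denotes reduction modulo $p$. Let $\fg_{\ge r}$ and $\fg_{>r}$ be the lattices in $\fg(K)$ spanned by the $\fg_s$ with $s\ge r$ and $s>r$; we use the same notation over $K'$. Then $\fg_{\ge r}=\bigoplus_{r\le s<r+e}\fg_s$ and $\fg_{\ge r}/\fg_{>r}=\bar\fg_r$, over either field. The annihilator of $\fg_{>r}$ under $\psi\circ B$ is $\fg_{\ge-r}$.

The filtration has at most $n^2$ jumps in each unit interval. A product of $n^2$ operators $\ad A$ with $A\in\fg_{>0}$ therefore raises it by at least $1$, and similarly on $\bV$. On the other hand, $j!$ is a unit for $j<p$ and always has valuation at most $ej/(p-1)$. So for large $p$, the series $\exp A$ converges to an element of $G(K)$, and its denominators do not affect any estimate below.

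We also exponentiate elements $A\in\fg_0$ having nonzero weight for a cocharacter. These are nilpotent, and $\exp A$ preserves the filtration and acts on $\bar\fg_r$ by $\exp(\ad\bar A)$.

\subsection*{Good elements}

An element of $\ft_r$, for a homogeneous maximal torus $\bT$, is \emph{good} if every root takes on it a value that is zero or a unit of $\tilde R$. Every element of $\bar\ft_r$ has a good lift. Indeed, the roots vanishing on it span a sublattice of $X^*(\bT)$ whose quotient has no $p$-torsion, so we may lift inside their common kernel. Consequently every element of $\ft(K)$ is a convergent sum of good elements of increasing degrees.

A cocharacter $\lambda$ of $\bT$ over $R$ has graded weight spaces. We write $\fg_r(i)$ for the part of degree $r$ and weight $i$, and $\fg_r(>i)$ or $\fg_r(<i)$ for sums of such parts.

\begin{proposition}\label{prop:JM}
Let $\bH$ be the centralizer of some good elements in the Lie algebra of a homogeneous maximal torus, and let $Z\in\bar\fh_r$. Then there are a homogeneous maximal torus $\bT\subset\bH$, a good element $\eta_r\in\ft_r$ and a cocharacter $\lambda$ of $\bT$ over $R$ with the following properties. Let $\fm$ be the centralizer of $\eta_r$ in $\fh$.
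\begin{enumerate}
\item The element $N=Z-\bar\eta_r$ is nilpotent and lies in $\bar\fm_r(2)$.
\item The cocharacter $\lambda$ is attached to an $\mathfrak{sl}_2$-triple $(N,h,N^-)$ in $\bar\fm$, homogeneous of degrees $(r,0,-r)$. In particular its weights on $\bV$ are less than $n$ in absolute value, and $\ad N$ maps $\bar\fm(i)$ onto $\bar\fm(i+2)$ for $i\ge-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Setting $t=1$ identifies $\bar\fh_r$ with a weight space for $\mu_m$ in the Lie algebra of a reductive group over $k$. The Jordan components $Z_s$ and $N$ of $Z$ lie in the same weight space. As $p$ is large, $N$ belongs to a homogeneous $\mathfrak{sl}_2$-triple in the centralizer of $Z_s$, which behaves as in characteristic zero; see \cite[Ch.~5]{Car} and \cite[Appendix A]{DB2}. If $N=0$ we take the zero triple.

The centralizer $C$ of $Z_s$ and $h$ is connected, reductive and $\mu_m$-stable. Over $\bar k$ the group $\mu_m$ stabilizes a Borel pair of $C$ \cite[Thm.~7.5]{Ste}, so it fixes the sum of the positive coroots. Hence the discriminant of $C$ is not identically zero on the $\mu_m$-invariants in its Lie algebra. Its degree is less than $p$, so it is nonzero at a $k$-point, and the centralizer of that point is a $\mu_m$-stable maximal torus of $C$. The scheme of maximal tori in the fibre of $\bH$ at $t=1$ is smooth over $W$, and so is its $\mu_m$-fixed locus. We can therefore lift this torus to a homogeneous maximal torus $\bT\subset\bH$.

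Let $\eta_r$ be a good lift of $Z_s\in\bar\ft_r$. The cocharacter of the triple has the same centralizer as $h$, so it lies in $X_*(\bT)$. It is determined by $h\in\bar\ft_0$ and the bound on its weights, so it is $\Gamma$-invariant.
\end{proof}

\section{Wave packets}\label{sec:packets}

In this section we introduce test functions on $\fg(K)$ and $\fg(K')$ and rewrite them, modulo conjugation, in terms of functions with smaller support. Write $F_1\equiv F_2$ if $F_1-F_2$ is a linear combination of functions $F-F\circ\Ad(g)$.

\begin{definition}
A \emph{datum} $\sd$ consists of
\begin{enumerate}
\item an admissible grading and a \emph{level} $r\in\ZZ_{(p)}$,
\item finitely many good elements $\xi_a\in\ft_a$ with $a<-r$, and $\eta_b\in\ft_b$ with $b<r$, where $\bT$ is a homogeneous maximal torus,
\item an element $Z\in\bar\fh_r$, where $\bH$ is the centralizer of all the $\xi_a$ and $\eta_b$.
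\end{enumerate}
Put $\xi=\sum\xi_a$ and $\eta=\sum\eta_b$. For any $U\in\bar\fg_r$ define a function on $\fg(K)$ by
\[
w[U](Y)=\psi(B(\xi,Y))\,\mathbf 1_{\eta+U+\fg_{>r}}(Y).
\]
The \emph{wave packet} of $\sd$ is $w_\sd=w[Z]$. Its \emph{twin} $w'_\sd$ is the wave packet on $\fg(K')$ of the datum with entries $c_a^\vee\xi_a$, $c_b\eta_b$ and $c_rZ$.
\end{definition}

\subsection*{Transverse directions}

For each root, let $a$ be the least index such that the root is nonzero on $\xi_a$, and let $b$ be the least index such that it is nonzero on $\eta_b$, with the value $\infty$ if there is none. Grouping root spaces accordingly gives an orthogonal decomposition $\fg=\bigoplus\fg^{a,b}$ into graded submodules, with $\fg^{\infty,\infty}=\fh$. The operators $\ad\xi_a$ and $\ad\eta_b$ are bijective on $\fg^{a,b}$ when the index is finite, and those with smaller index vanish there.

For $U\in\bar\fh_r^\perp$ with components $U^{a,b}$, set $\kappa(U)=\prod\kappa^{a,b}(U^{a,b})$, where
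\[
\kappa^{a,b}(U)=
\begin{cases}
1&\text{if } b-a<2r,\\
\bar\psi\bigl(-\frac12B(\ad\xi_a(\ad\eta_b)^{-1}U,U)\bigr)&\text{if }b-a=2r,\\
\mathbf 1_{\{0\}}(U)&\text{if }b-a>2r.
\end{cases}
\]

\begin{lemma}\label{lem:transverse}
For $Z\in\bar\fh_r$ and $U\in\bar\fh_r^\perp$ we have $w[Z+U]\equiv\kappa(U)\,w[Z]$.
\end{lemma}

\begin{proof}
Fix $(a,b)\ne(\infty,\infty)$ and let $s=\max(-r-a,\,r-b)$, which is positive. Take $A\in\fg_s^{a,b}$ and put $g=\Ad(\exp A)$. Then $[A,\eta]\in\fg_{\ge r}$ and $[A,\xi]\in\fg_{\ge-r}$; let $P\in\bar\fg_r^{a,b}$ and $Q\in\bar\fg_{-r}^{a,b}$ be their classes.

The map $g$ carries $\eta+Z+U+\fg_{>r}$ to $\eta+Z+U+P+\fg_{>r}$. Since $g\xi-\xi\in\fg_{\ge-r}$, the function $\psi(B(g\xi-\xi,\cdot))$ is constant on the latter coset. Its value is $\psi(B(\xi-g^{-1}\xi,\eta+Z+U))$, for any lifts of $Z$ and $U$. Now
\[
\xi-g^{-1}\xi=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}(\ad A)^j\xi.
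\]
Pairing with $Z+U$ gives $B(Q,U)$ modulo $\varpi$. In the pairing with $\eta$, the first term vanishes because $[\xi,\eta]=0$. For $j\ge2$ the $j$th term gives $(-1)^jB((\ad A)^{j-2}[A,\xi],[A,\eta])/j!$, which reduces to $\frac12B(Q,P)$ for $j=2$ and to $0$ for $j>2$. Therefore
\[
w[Z+U]\equiv\bar\psi\bigl(B(Q,U)+\tfrac12B(Q,P)\bigr)\,w[Z+U+P].
\]
If $b-a<2r$, then $Q=0$ and $P$ is arbitrary, so we may remove $U^{a,b}$. If $b-a>2r$, then $P=0$ and $Q$ is arbitrary, so $w[Z+U]\equiv0$ unless $U^{a,b}=0$. If $b-a=2r$, take $\bar A=(\ad\eta_b)^{-1}U^{a,b}$. Then $P=-U^{a,b}$ and $Q=-\ad\xi_a(\bar A)$, and the factor is $\kappa^{a,b}(U^{a,b})$. Treat the components in turn.
\end{proof}

Suppose that $\mathfrak u\subset\bar\fh_r^\perp$ is the sum of its intersections with the $\bar\fg_r^{a,b}$, and put $\kappa(\mathfrak u)=\sum_{U\in\mathfrak u}\kappa(U)$. This number is a product of quadratic Gauss sums. Passing to the twin multiplies each quadratic form by the square $c_a^\vee/c_b$, so \emph{$\kappa(\mathfrak u)$ is the same for $\sd$ and its twin}.

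\subsection*{Raising the level}

\begin{proposition}\label{prop:step}
For every datum $\sd$ there are finitely many data $\sd_j$ of strictly higher level and complex numbers $m_j$ such that
\[
w_\sd\equiv\sum m_jw_{\sd_j}\qquad\text{and}\qquad w'_\sd\equiv\sum m_jw'_{\sd_j}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:JM} to $Z$, lift $N$ to $\fm_r(2)$, and put $\eta^+=\eta+\eta_r$. For $\epsilon\in\ZZ_{(p)}$ we get a new admissible grading by placing $\bV_s(i)$ in degree $s+i\epsilon$. The $\xi_a$ and $\eta_b$ keep their degrees, while $N$ acquires degree $r+2\epsilon$.

Let $\epsilon_1$ be the least positive number such that $r_1=r+2\epsilon_1$ satisfies one of the following: $-r_1$ is the index of some $\xi_a$, or $r_1=s+i\epsilon_1$ for some nonzero $\fg_s(i)$ with $i\ne2$. Such numbers form a discrete subset of $\ZZ_{(p)}$, which is unbounded because of the pieces of weight $0$.

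For $0<\epsilon<\epsilon_1$, the lattice $L$ spanned by the $\fg_s(i)$ with $s+i\epsilon>r+2\epsilon$ does not depend on $\epsilon$. It is the preimage of $\bar\fg_r(>2)$ for the old grading, and the preimage of $\bar\fg_{r_1}(<2)$ for the grading given by $\epsilon_1$. We expand
\[
F=\psi(B(\xi,\cdot))\,\mathbf 1_{\eta^++N+L}
\]
at both ends.

\emph{The old grading.} Here $F=\sum w[Z+Z_0+U]$, summed over $Z_0\in\bar\fh_r(>2)$ and $U\in\mathfrak u=\bar\fh_r^\perp(>2)$. We claim that $w[Z+Z_0]\equiv w[Z]$. Let $i>2$ be the lowest weight occurring in $Z_0$. Its component of weight $i$ can be written as $[\bar A_1,N]+[\bar A_2,\bar\eta_r]$, with $A_1\in\fm_0(i-2)$ and $A_2\in(\fh\cap\fm^\perp)_0(i)$. Conjugation by $\exp(-A_1)\exp(-A_2)$ fixes $\xi$ and $\eta$, removes that component, and otherwise changes $Z+Z_0$ only in weights above $i$. The claim follows by induction.

The quadratic forms defining $\kappa$ pair weight $i$ with weight $-i$, so they vanish on $\mathfrak u$ and $\kappa(\mathfrak u)$ is a power of $q$. By Lemma \ref{lem:transverse},
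\begin{equation}\label{eq:start}
F\equiv|\bar\fh_r(>2)|\,\kappa(\mathfrak u)\,w_\sd.
\end{equation}

\emph{The new grading.} Set $\xi^0=\xi_{-r_1}$ if this component is present, and $\xi^0=0$ otherwise. Let $\bH^+$ be the centralizer of the other $\xi_a$ and the components of $\eta^+$. Together with any $Z_1\in\bar\fh^+_{r_1}$, these elements form a datum $\sd(Z_1)$ of level $r_1$. Let $\kappa^+$ be the corresponding function and $\mathfrak u^+=(\bar\fh^+_{r_1})^\perp(<2)$. Split $\eta^++N+L$ into cosets of $\fg_{>r_1}$. The function $\psi(B(\xi^0,\cdot))$ is constant on each, and $\xi^0\in\fh^+$ is orthogonal to $\mathfrak u^+$. So Lemma \ref{lem:transverse} gives
\begin{equation}\label{eq:end}
F\equiv\psi(B(\xi^0,\eta^+))\,\kappa^+(\mathfrak u^+)\sum_{Z_1\in N+\bar\fh^+_{r_1}(<2)}\bar\psi(B(\xi^0,Z_1))\,w_{\sd(Z_1)}.
\end{equation}

\emph{The twin.} The same $\bT$ and $\lambda$ serve for $c_rZ$, with $c_r\eta_r$ and $c_rN$ in place of $\eta_r$ and $N$. The resulting function $F'$ satisfies \eqref{eq:start} with the same constant. Choose $z\in W^\times$ with $z^2=c_{r_1}/c_r$. Conjugation by $\lambda(z)$ fixes the twins of $\xi$ and $\eta^+$, preserves $L$, and replaces $c_rN$ by $c_{r_1}N$. We may now expand as in \eqref{eq:end}, with $c_{r_1}Z_1$ in place of $Z_1$, and obtain the packets $w'_{\sd(Z_1)}$. The first factor is unchanged by \eqref{eq:pairing}, the second by the remark after Lemma \ref{lem:transverse}, and the third because $c^\vee_{-r_1}c_{r_1}=1$.
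\end{proof}

\begin{corollary}\label{cor:deep}
In Proposition \ref{prop:step}, the levels of all the $\sd_j$ can be made larger than any given bound.
\end{corollary}

\begin{proof}
We iterate, with one normalization. Suppose that no component of $\xi$ is dropped in a step, so that $\fh^+=\fm$. The module $\bar\fm$ is the direct sum of $[\bar\fm,N]$ and $\ker\ad N^-$. Conjugating successively by exponentials of elements of $\fm_0$ of negative weight, and working downward through the weights, we bring each $Z_1$ to the form $N+Z_2$ with $Z_2\in\ker\ad N^-$. The same conjugations apply to the twin. If $Z_2=0$, we keep the same $\bT$ and $\lambda$ for the next step.

The iteration produces a finitely branching tree of data, so it suffices to exclude an infinite branch with bounded levels. Components of $\xi$ are dropped only finitely often. If $Z$ is not nilpotent, some coefficient of its characteristic polynomial is nonzero, so its level lies in $\frac1{n!}\ZZ$; this too happens only finitely often. From some point on, then, $\bH$ is constant and every $Z$ is nilpotent.

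A nilpotent element $N+Z_2\ne N$ of the Slodowy slice has an orbit of larger dimension than that of $N$ \cite[\S7.4]{Slo}. Here we take orbits in the fibre at $t=1$ over $\bar k$, which does not depend on the grading. So eventually $Z_2=0$ at every step and $\lambda$ is constant. The levels then run through the discrete set used to define $\epsilon_1$, and they are unbounded.
\end{proof}

\section{Orbital integrals over twin fields}\label{sec:orbital}

We now evaluate wave packets on regular semisimple orbits. Give $\fg(K)$ and its Cartan subalgebras the Haar measures that are self-dual for $\psi\circ B$, and give the groups the corresponding measures. For $X$ regular semisimple with centralizer $T$, let $D(X)$ be the Weyl discriminant and put
\[
I(X,F)=|D(X)|^{1/2}\int_{G(K)/T(K)}F(\Ad(g)X)\,dg.
\]
Let $\hat F(X)=\int F(Y)\psi(B(X,Y))\,dY$. By Harish-Chandra \cite{HC}, the distribution $F\mapsto I(X,\hat F)$ is represented on the regular set by a locally constant function $\hat\mu_X$.

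\begin{lemma}\label{lem:terminal}
Let $\sd$ be a datum of level $r$ with $\xi=0$, and let $X$ be regular semisimple with all root values of valuation less than $r$. If $\bH$ is not a torus, then $I(X,w_\sd)=0$. If $\bH$ is a torus, then
\[
I(X,w_\sd)=|D(X)|^{-1/2}\vol(\fh^\perp_{>r})\cdot\#\{X_1\in\eta+Z+\fh_{>r}: X_1\text{ is $G(K)$-conjugate to }X\}.
\]
\end{lemma}

\begin{proof}
Let $s\ge r$ and $Y\in\eta+\fh_{\ge r}$, and consider the map
\[
\Bigl(\bigoplus_{b<\infty}\fg^{\infty,b}_{\ge s-b}\Bigr)\times\fh_{\ge s}\to Y+\fg_{\ge s},\qquad(A,E)\mapsto\Ad(\exp A)(Y+E).
\]
It is the sum of $Y$, the isomorphism of lattices $(A,E)\mapsto[A,\eta]+E$, and a remainder. Each term of the remainder is obtained by applying $\ad A$ at least once to $[A,\eta]$, $Y-\eta$ or $E$, all of which lie in $\fg_{\ge r}$. Since every $b$ is less than $r$, a change in $(A,E)$ changes the remainder by an element of strictly higher filtration than the change in the linear part. The map is therefore a bijective isometry, and it matches the Haar probability measures.

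Taking $s=r$ and $Y=\eta$, we see that any element in the support of $w_\sd$ is conjugate to some $\eta+E$ with $E\in\fh_{\ge r}$. The eigenvalues of $\ad(\eta+E)$ on $\fh$ have valuation at least $r$. If $\bH$ has a root, this element cannot be conjugate to $X$.

If $\bH$ is a torus, take $Y=\eta+Z$, for a lift of $Z$, and let $s$ be the first jump after $r$. For any class function $\phi$ we get
\[
\int w_\sd\,\phi=\vol(\fh^\perp_{>r})\int_{Y+\fh_{>r}}\phi.
\]
Comparing with the Weyl integration formula gives the result.
\end{proof}

\begin{theorem}\label{thm:lie}
Let $\bG$ be a graded group.
\begin{enumerate}
\item Every maximal torus of $G$ or of $G'$ is rationally conjugate to the specialization of a torus that is homogeneous for some admissible grading.
\item The maps $\iota$ and $\iota^\vee$ on maximal $R$-tori induce bijections between the regular semisimple classes of $\fg(K)$ and $\fg(K')$, and between those of $G(K)$ and $G'(K')$. These preserve stable conjugacy and the absolute value of the discriminant.
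\item For every datum $\sd$ and regular semisimple $X$, we have $I(\iota X,w'_\sd)=I(X,w_\sd)$.
\item For all regular semisimple $X$ and $Y$, we have
\[
\hat\mu_{\iota^\vee X}(\iota Y)=\hat\mu_X(Y).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a regular element in the Lie algebra of the given torus. For $r$ very negative, $\mathbf 1_{\fg_{>r}}$ is a wave packet with nonzero orbital integral at $X$. By Corollary \ref{cor:deep}, the same is true of some wave packet of very high level with $\xi=0$. Lemma \ref{lem:terminal} then shows that $X$ is conjugate into the Lie algebra of a homogeneous torus. This argument works over either field, which proves (1). Part (2) follows from (1) and Proposition \ref{prop:conj}, since $\iota$ commutes with isomorphisms of $R$-tori.

For (3), the recursion only removes components of $\xi$, so by Corollary \ref{cor:deep} we may assume that $\xi=0$ and that the level exceeds the valuations of the root values of $X$. These valuations are the same for $\iota X$. Now apply Lemma \ref{lem:terminal} over both fields. The volume depends only on $q$ and the ranks of the graded pieces. If $\bH$ is a torus, then $\iota$ carries $\eta+Z+\fh_{>r}$ onto its twin coset, and by (2) it matches the conjugates of $X$ with those of $\iota X$.

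For (4), conjugate $Y$ into a homogeneous torus and write it as a sum of good elements $Y_a$. Let $\sd$ be the datum of level $r$ with $\xi_a=Y_a$ for $a<-r$, and with $\eta=0$ and $Z=0$. Then $w_\sd$ is the Fourier transform of $\mathbf 1_{Y+\fg_{\ge-r}}/\vol(\fg_{\ge-r})$, and $w'_\sd$ is the analogous function for $\iota^\vee Y$. For $r$ very negative, local constancy and (3) give
\[
\hat\mu_X(Y)=I(X,w_\sd)=I(\iota X,w'_\sd)=\hat\mu_{\iota X}(\iota^\vee Y).
\]
This holds for every scaling, and we apply it to $c^\vee$.
\end{proof}

\section{Characters over twin fields}\label{sec:characters}

We may now compare representations. Write $\Phi_\pi=|D|^{1/2}\Theta_\pi$ for the normalized character of $\pi$, where $D$ is now the Weyl discriminant on the group. We say that $\pi$ and $\pi'$ \emph{match} if $\Theta_{\pi'}(\iota\gamma)=\Theta_\pi(\gamma)$ for all regular semisimple $\gamma$; it is equivalent to ask this of $\Phi$.

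\subsection*{Regular supercuspidal representations}

We recall the definitions from \cite[\S3.7]{Kal}. Let $S\subset G$ be an elliptic maximal torus and $\theta$ a character of $S(K)$. Let $G^0\supset S$ be the subgroup whose roots are those $\alpha$ for which $\theta$ is trivial on the norm of $\alpha^\vee(1+\tilde\fp)$. The pair $(S,\theta)$ is \emph{regular} if inertia preserves a set of positive roots of $G^0$, and the restriction of $\theta$ to the parahoric subgroup $S(K)_0$ has trivial stabilizer in $N(S,G^0)(K)/S(K)$. Conjugacy classes of regular pairs correspond bijectively to regular supercuspidal representations. We normalize this bijection $(S,\theta)\mapsto\pi_{S,\theta}$ by the twisted Yu construction of \cite{FKS}.

The character formula uses an element $X\in\mathfrak s(K)$ such that $\theta(\exp Y)=\psi(B(X,Y))$ for $Y\in\mathfrak s_{>0}$, and such that every root value of $X$ has valuation at most $0$. It is obtained from a Howe factorization of $\theta$ by adding a generic term of depth zero.

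\begin{theorem}[{\cite[\S4.3]{FKS}}]\label{thm:FKS}
Let $\gamma$ be strongly regular. The character of $\pi_{S,\theta}$ vanishes at $\gamma$ unless $\gamma$ is compact modulo the center. In that case, write $\gamma=\gamma_0\exp Y$ for a topological Jordan decomposition modulo the center, and let $J$ be the connected centralizer of $\gamma_0$, with Lie algebra $\mathfrak j$. Then
\[
\Phi_{\pi_{S,\theta}}(\gamma)=e(G)e(J)\,\epsilon_{G,J}\sum_{g}\Delta({}^g\gamma_0)\,\theta({}^g\gamma_0)\,|D_J(Y)|^{1/2}\,\hat\mu^J_{X_g}(Y),
\]
where $X_g=\Ad(g)^{-1}X$ runs over the $J(K)$-orbits in $\Ad(G(K))X\cap\mathfrak j(K)$.
\end{theorem}

Here $e(\cdot)$ is the Kottwitz sign. The number $\epsilon_{G,J}$ is the root number, for $\psi$, of $X^*(T_G)_{\mathbb C}-X^*(T_J)_{\mathbb C}$, where $T_G$ and $T_J$ are minimal Levi subgroups of the quasi-split inner forms. Finally,
\[
\Delta(s)=\prod_\alpha\chi_\alpha\Bigl(\frac{\alpha(s)-1}{a_\alpha}\Bigr),\qquad a_\alpha=B(X,d\alpha^\vee(1)),
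\]
the product being over the Galois orbits of symmetric roots with $\alpha(s)\ne1$. The $\chi$-data $\chi_\alpha$ are those of \cite[\S4.2]{FKS}. They are tamely ramified and trivial on the squares in $W^\times$. They are determined by the Galois action on the root datum, by $\bar\psi$, and by the classes of the $a_\alpha$ modulo $1+\tilde\fp$ and the squares in $W^\times$.

\begin{theorem}\label{thm:sc}
Let $S$ run over the specializations of maximal $R$-tori, and put $\theta'=\theta\circ\iota^{-1}$. Then $\pi_{S,\theta}\mapsto\pi_{S',\theta'}$ is a bijection between the regular supercuspidal representations of $G(K)$ and $G'(K')$, and corresponding representations match.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lie} and Proposition \ref{prop:conj}, we have a bijection on conjugacy classes of pairs, and it preserves ellipticity. Since $\iota$ commutes with norms and coroots, $G^0$ and its analogue for $\theta'$ come from one subgroup of $\bG$. By Proposition \ref{prop:conj} they have the same rational Weyl group. The map $\iota$ preserves $S(K)_0$, which is the product of $\exp\mathfrak s_{>0}$ and a subgroup of $\mathbf S_\cM$ determined by the Galois module $X_*(S)$. So regularity is preserved. The choice of $X$ involves only tori derived from $S$ and its roots, so by \eqref{eq:pairing} we may use $\iota^\vee X$ for $\theta'$.

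By local constancy we may assume that $\gamma$ is strongly regular. Conjugate it into a homogeneous torus $\bT$ and write $\gamma=\gamma_0\exp Y$ with $\gamma_0\in\bT_\cM$ and $Y\in\ft_{>0}$, so that $\iota\gamma=\gamma_0\exp(\iota Y)$. If some root value of $\gamma$ is not a unit, both characters vanish. Otherwise the $\alpha(\gamma_0)$ are roots of unity of order prime to $p$, and we have topological Jordan decompositions. The roots with $\alpha(\gamma_0)=1$ define a graded group $\mathbf J$, which specializes to both centralizers. We compare the two instances of Theorem \ref{thm:FKS}.

The Kottwitz signs are determined by split ranks and the Galois action on the based root data, so they agree by Theorem \ref{thm:lie}(1). The root numbers are those of one virtual representation of $\Gamma$. By Brauer induction they reduce to root numbers of tame characters, which are the same Gauss sums over both fields.

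By Theorem \ref{thm:lie}(2) for $\mathbf J$ and for $\bG$, the map $\iota^\vee$ matches the two index sets. We may assume that $X_g$ lies in a maximal $R$-torus of $\mathbf J$, and then that $g\in\bG(R)$, by Proposition \ref{prop:conj}. The same $g$ indexes the corresponding term over $K'$. The element ${}^g\gamma_0\in\mathbf S(R)$ has all its eigenvalues in $\cM$, so it lies in $\mathbf S_\cM$ and $\theta'({}^g\gamma_0)=\theta({}^g\gamma_0)$.

Identify both $\tilde K^\times$ and $\tilde K'^\times$, modulo principal units, with $\cM$. The classes of $\alpha({}^g\gamma_0)-1$ agree, and those of $a_\alpha$ and $\iota^\vee a_\alpha$ differ by a square from $k^\times$. Hence the factors $\Delta$ agree. The last two factors agree by Theorem \ref{thm:lie} applied to $\mathbf J$.
\end{proof}

\subsection*{$L$-packets}

The members on $G(K)$ of a regular supercuspidal $L$-packet are the $\pi_{S,\theta}$ for $(S,\theta)$ in one stable conjugacy class \cite{Kal,FKS}. Two members have a relative position in $H^1(K,S)$, and by \eqref{eq:units} we may identify this group with $H^1(K',S')$.

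\begin{corollary}\label{cor:packets}
The bijection of Theorem \ref{thm:sc} carries $L$-packets onto $L$-packets. It preserves relative positions within a packet and the values of the stable characters.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:conj}, a stable conjugacy between two pairs is induced by some $g\in\bG(\tilde R)$. The same element stably conjugates the twin pairs, and the cocycle $\sigma\mapsto g^{-1}\sigma(g)$ gives the relative position over both fields. The last assertion follows by summing over the packet.
\end{proof}

\subsection*{General linear groups}

Let $\bG=\GL_n$ with its standard representation. Call an irreducible representation \emph{unlinked} if its supercuspidal support contains no pair $\sigma$, $\sigma\otimes|\det|$ with $\sigma$ a representation of $\GL_m$ for some $m\ge2$. For $n\le3$ this is no condition.

\begin{theorem}\label{thm:gl}
There is a bijection between the unlinked irreducible representations of $\GL_n(K)$ and $\GL_n(K')$ under which corresponding representations match. In particular, for $n\le3$ the groups $\GL_n(K)$ and $\GL_n(K')$ have the same character table, and so do $\PGL_n(K)$ and $\PGL_n(K')$.
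\end{theorem}

\begin{proof}
The normalized character of a parabolically induced representation at $\gamma$ is the sum of the values of the inducing normalized character on the classes of the Levi subgroup that are conjugate to $\gamma$ \cite{vD}. By Theorem \ref{thm:lie}(2), parabolic induction therefore preserves matching. Since $\iota$ commutes with the determinant, $\chi\circ\det$ matches $\chi\circ\iota^{-1}\circ\det$. This is compatible with twisting by powers of $|\det|$.

As $p>n$, all supercuspidal representations of $\GL_m$ with $m\le n$ are regular \cite[\S3.7]{Kal}, and Theorem \ref{thm:sc} applies to them. The Iwahori--Hecke algebras over $K$ and $K'$ are the same, compatibly with induction. We thus get a bijection of irreducible representations with Iwahori-fixed vectors. Corresponding ones are the same integral combinations of representations induced from unramified one-dimensional characters of Levi subgroups \cite{Zel}, so they match.

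By \cite{Zel}, the unlinked representations are exactly the irreducible products of the following factors: supercuspidal representations of groups $\GL_m$ with $m\ge2$, no two of which differ by $|\det|$; and, for $\chi$ in a set of representatives of the characters of $K^\times$ modulo unramified twist, one twist by $\chi\circ\det$ of an irreducible representation with Iwahori-fixed vectors. The factors are unique, and we transfer them one at a time.

Finally, $\iota$ is compatible with multiplication by the center, so matching representations have corresponding central characters. This gives the statement for $\PGL_n$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $K_1$ and $K_2$ be any $p$-adic fields. If there are bijections between the regular semisimple classes and between the irreducible representations of $\GL_n(K_1)$ and $\GL_n(K_2)$ that preserve character values, then $K_1$ and $K_2$ have the same residue field and ramification index.
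\end{proposition}

\begin{proof}
By the local character expansion \cite{HC}, the character of an infinite-dimensional representation is unbounded near the identity. The characters of constant absolute value $1$ are therefore the one-dimensional unitary representations. Under pointwise multiplication they form the Pontryagin dual of $K_i^\times$, which is isomorphic to
\[
\mathbb R/\ZZ\times(\QQ_p/\ZZ_p)^{[K_i:\QQ_p]}\times\mu(K_i).
\]
Its maximal divisible subgroup determines $p$ and $[K_i:\QQ_p]$. The prime-to-$p$ part of the quotient has order $q_i-1$, where $q_i$ is the order of the residue field.
\end{proof}

For odd $e$, large $p$ and $n\le3$, Theorem \ref{thm:gl} and Proposition \ref{prop:converse} give a complete answer: a $p$-adic field has the same character table for $\GL_n$ as $K$ if and only if it has the same residue field and ramification index. For even $e$, there are at most two tables for each residue field.

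\end{document}
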